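\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Cov}{Cov}

\title{Lorentzian and Log-Concave Powers of Polynomials and Infinite Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Odlyzko and Richmond proved that a polynomial with non-negative coefficients, whose first two and last two coefficients are positive, has log-concave high powers. We determine how far this extends to several variables and to infinite series. The high powers of a homogeneous polynomial with non-negative coefficients are Lorentzian after normalization if and only if two explicit conditions hold on the boundary of its Newton polytope. In particular, this is so for every homogeneous polynomial with all coefficients positive. The high powers of an infinite series are log-concave if and only if the series is unbounded and satisfies one inequality in its disc of convergence. In both settings, if one power has the property, then all sufficiently large powers have it.
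\end{abstract}

\maketitle

\section{Introduction}

A sequence $a_0,a_1,\ldots$ of non-negative numbers, or its generating function, is called \textbf{log-concave} if its positive terms are consecutive and $a_n^2\ge a_{n-1}a_{n+1}$ for every $n\ge1$. The corresponding notion in several variables comes from the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}; see also \cite{Gur,ALOV}. A set $J\subset\Z^m$ is \textbf{M-convex} if, whenever $\beta,\gamma\in J$ and $\beta_i>\gamma_i$, there is a $j$ with $\beta_j<\gamma_j$ such that $\beta-e_i+e_j$ and $\gamma+e_i-e_j$ lie in $J$. A homogeneous polynomial $g=\sum c_\gamma x^\gamma$ with non-negative coefficients is \textbf{denormalized Lorentzian} if $\sum c_\gamma x^\gamma/\gamma!$ is Lorentzian. By \cite[Theorem 2.25]{BH}, this means that the support of $g$ is M-convex and that each matrix
$$M_\alpha(g):=(c_{\alpha+e_i+e_j})_{1\le i,j\le m},\qquad \alpha\in\Z^m,$$
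has at most one positive eigenvalue. (This is automatic if $\alpha$ has a negative entry.) For $m=2$ we recover log-concavity.

The study of these properties in high powers goes back to a conjecture of R\'enyi on the unimodality of high convolutions, which was disproved by Brockett and Kemperman \cite{BK} and by Ushakov \cite{Ush}. Odlyzko and Richmond \cite{OR} found the correct statement for polynomials in one variable: if $a_0,\ldots,a_d\ge0$ and $a_0a_1a_{d-1}a_d>0$, then $(\sum a_nz^n)^k$ is log-concave for all large $k$. Zhang \cite{Zhang} treated infinite series with $a_n\ge1$ and $a_0+\cdots+a_n=O(n+1)$. He showed that a very long initial segment of the $k$-th power is log-concave, and deduced with the help of \cite{HZ} that the Nekrasov--Okounkov polynomials of large degree are unimodal.

These works leave open which infinite series have high powers that are log-concave in full, and what happens in several variables. We answer both questions. In several variables, the known examples, such as products of Schur polynomials \cite{HMMS}, come from geometry or from operations that preserve the Lorentzian property. We are not aware of an earlier general theorem that produces the property by taking powers.

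Let $f$ be a non-zero homogeneous polynomial in $x_1,\ldots,x_m$ with non-negative coefficients and Newton polytope $P$. Call the vectors $e_j-e_i$ with $i\neq j$ \textbf{roots}. Consider two conditions.
\begin{itemize}
\item[(E)] Every edge of $P$ leaves each of its endpoints $v$ in the direction of a root $\rho$, and $v+\rho$ lies in the support of $f$.
\item[(F)] For every $S\subset\{1,\ldots,m\}$, the part $f_S$ of $f$ of lowest degree in the variables $x_S=(x_i)_{i\in S}$ is a product $g(x_S)h(x_{S^c})$.
\end{itemize}
Our main theorem says that these are the only obstructions.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $f^k$ is denormalized Lorentzian for some $k\ge1$.
\item[(ii)] $f^k$ is denormalized Lorentzian for all sufficiently large $k$.
\item[(iii)] $f$ satisfies \textup{(E)} and \textup{(F)}.
\end{enumerate}
\end{theorem}

For $m=2$, condition (F) always holds and (E) is the hypothesis of Odlyzko and Richmond. Condition (E) holds whenever the support of $f$ is M-convex. Without (F) we still get log-concavity along every root.

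\begin{theorem}\label{thm:roots}
Suppose $f$ satisfies \textup{(E)}, and let $a_{\gamma,k}$ be the coefficient of $x^\gamma$ in $f^k$. For all sufficiently large $k$, the support of $f^k$ is M-convex and
$$a_{\gamma,k}^2\ge a_{\gamma+\rho,k}\,a_{\gamma-\rho,k}\qquad\text{for every $\gamma$ and every root $\rho$.}$$
\end{theorem}

We record three special cases.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(a)] If every monomial of degree $\deg f$ has a positive coefficient in $f$, then all large powers of $f$ are denormalized Lorentzian.
\item[(b)] Let $f=\sum p_Bx^B$, where $B$ runs over the bases of a matroid and $p_B>0$. Put $p_B=0$ for non-bases. The large powers of $f$ are denormalized Lorentzian if and only if, whenever one of the three Pl\"ucker terms
$$p_{Aij}\,p_{Ai'j'},\qquad p_{Aij'}\,p_{Ai'j},\qquad p_{Aii'}\,p_{Ajj'}$$
vanishes, the other two are equal. Here $i,i',j,j'$ are distinct elements outside the set $A$.
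\item[(c)] Let $W$ be a finite-dimensional polynomial representation of $\mathrm{GL}_m(\mathbb C)$, one of whose highest weights dominates all the others. For large $k$, the weight multiplicities of $W^{\otimes k}$ are log-concave along every root.
\end{enumerate}
\end{corollary}

The relations in (b) were known to be necessary for $f$ itself to be stable \cite{Bra} or Lorentzian \cite{BHKL}. Their solutions form the thin Schubert cell over the degenerate triangular hyperfield, studied by Baker, Huh, Kummer and Lorscheid \cite{BHKL}. For irreducible $W$, part (c) holds for all $k$ by \cite{HMMS}.

We now turn to infinite series.

\begin{theorem}\label{thm:series}
Let $f(z)=\sum_{n\ge0}a_nz^n$ be a non-constant series with $a_n\ge0$, $a_0>0$ and radius of convergence $R\in(0,\infty]$. Put $V(r)=(r\frac{d}{dr})^2\log f(r)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $f^k$ is log-concave for some $k\ge1$.
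\item[(ii)] $f^k$ is log-concave for all sufficiently large $k$.
\item[(iii)] $f(r)\to\infty$ as $r\to R$, and there is a $c>0$ such that
\begin{equation}\label{eq:crit}
|f(re^{\ii\theta})|\le f(r)\,(1+V(r)\theta^2)^{-c}\qquad(0<r<R,\ |\theta|\le\pi).
\end{equation}
\end{enumerate}
\end{theorem}

For the series considered in \cite{Zhang}, the criterion becomes simpler.

\begin{corollary}\label{cor:series}
Suppose $a_n\ge1$ and $a_0+\cdots+a_n=O(n+1)$. The large powers of $f$ are log-concave if and only if there are $c,C>0$ such that $|f(re^{\ii\theta})|\le C(1-r)^{c-1}|\theta|^{-c}$ for $0<r<1$ and $0<|\theta|\le\pi$.
\end{corollary}

This fails at $\theta=\pi$ for the divisor series behind the Nekrasov--Okounkov polynomials, so no power of that series is log-concave in full.

As in \cite{OR,Zhang}, the proofs start from Cauchy's formula at a saddle point. In several variables a local limit theorem is not enough. Near the boundary of $kP$, the limit of $M_\alpha(f^k)$ can be singular, and then it does not determine the signature. The small eigenvalues occur at many scales, which are arranged along a tree, as one expects from the tropical theory in \cite{BH}. The key step is Lemma~\ref{lem:decouple}, where a cluster expansion shows that (F) makes different scales asymptotically orthogonal. The choice of weights there is in the spirit of Combes and Thomas \cite{CT}. In Lemma~\ref{lem:network}, the use of products of binomials follows \cite{HMMS} (see also \cite{LM}), and the propagation of a kernel vector is modelled on Shenfeld and van Handel \cite{SvH}. All our proofs use compactness, so they give no explicit bound on $k$.

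\section{Proof of Theorem \ref{thm:roots}}

Write $x(S)=\sum_{i\in S}x_i$. We use the following known facts.
\begin{itemize}
\item[(K1)] Products of denormalized Lorentzian polynomials are denormalized Lorentzian \cite[Corollary 3.8]{BH}.
\item[(K2)] The finite M-convex sets are the sets of lattice points of the lattice polytopes $P$ whose edges are parallel to roots. Such a $P$ is cut out by the inequalities $x(S)\ge\min_Px(S)$ and by the value of the coordinate sum. Its lattice points with $x(S)$ minimal form a product of M-convex sets in $\Z^S$ and $\Z^{S^c}$ \cite{Mur}.
\item[(K3)] Identify an arc from $i$ to $j$ of a directed graph with $e_j-e_i$, and call $S$ \textbf{closed} if no arc leaves it. The arcs form a totally unimodular matrix. An integer vector $\sigma$ with coordinate sum $0$ lies in their cone if and only if it is a sum of arcs, if and only if $\sigma(S)\ge0$ for all closed $S$ \cite{Sch}.
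\end{itemize}

We identify symmetric matrices with bilinear forms. Let $M$ have at most one positive eigenvalue. If $M(\bx,\bx)\ge 0$, then $M(\bx,\by)^2\ge M(\bx,\bx)M(\by,\by)$. Moreover,
\begin{equation}\label{eq:kernel}
M(\bx,\bx)>0,\quad M(\bx,\by)=M(\by,\by)=0\quad\Longrightarrow\quad\by\in\ker M.
\end{equation}
If the entries are non-negative, take $\bx=se_i+e_j$ and $\by=s'e_{i'}+e_{j'}$ and optimize over $s,s'>0$. This gives, for indices that need not be distinct,
\begin{equation}\label{eq:4pt}
\sqrt{M_{ij}M_{i'j'}}\le\sqrt{M_{ii'}M_{jj'}}+\sqrt{M_{ij'}M_{i'j}}.
\end{equation}
In particular, if $M_{jj'}=0$, then rows $j$ and $j'$ are linearly dependent.

We first study the model that describes $f^k$ near the boundary of $kP$. A \textbf{network} on a finite set $\cB$ is a family of rates $\lambda_{ab}\ge0$, $a\ne b$. Its arcs are the $\rho=e_b-e_a$ with $\lambda_\rho:=\lambda_{ab}>0$. Fix $\bar\alpha\in\Z^\cB$ with coordinate sum $-2$, and define
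$$G(y)=\exp\Big(\sum_{a\neq b}\lambda_{ab}\frac{y_b}{y_a}\Big)=\sum_\sigma\pi(\sigma)y^\sigma,\qquad \Pi_{ab}=\pi(\bar\alpha+e_a+e_b).$$

\begin{lemma}\label{lem:network}
The matrix $\Pi$ has at most one positive eigenvalue. If $|I|\ge2$ and $\Pi_{ab}>0$ for all distinct $a,b\in I$, then the principal submatrix $\Pi_I$ is non-singular.
\end{lemma}

\begin{proof}
The series $G$ is the limit of $\prod(1+\lambda_{ab}y_b/(Ny_a))^N$, which is a Laurent monomial times a product of linear forms. By (K1), the first claim holds and the support of $\pi$ is M-convex.

Let $\by$ be supported on $I$ with $\Pi_I\by=0$, and let $\bx=e_a+e_b$ for distinct $a,b\in I$. By \eqref{eq:kernel}, $\by\in\ker\Pi$. So $q(\sigma):=\sum_l\by_l\,\pi(\sigma+e_l)$ vanishes at $\bar\alpha+e_b$ for every $b\in\cB$. Call an index a \emph{loop} if its row of $\Pi$ is zero. We claim that an arc $\rho=e_j-e_i$ satisfies
\begin{equation}\label{eq:prop}
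q(\bar\alpha+e_b-\rho)=0\qquad\text{for all }b
\end{equation}
if $\Pi_{ij}>0$, and also if exactly one of $i,j$ is a loop.

Let $\Pi'=\partial\Pi/\partial\lambda_\rho$. This is the matrix $\Pi$ with $\bar\alpha-\rho$ in place of $\bar\alpha$, and \eqref{eq:prop} says $\Pi'\by=0$. When $\lambda_\rho$ is changed by a small real $s$, we have $\Pi(\bx,\bx)\Pi(\by,\by)\le\Pi(\bx,\by)^2=O(s^2)$. Hence $\Pi'(\by,\by)=0$. Also $\Pi'(\by,e_j)=q(\bar\alpha+e_i)=0$ and $\Pi'_{jj}=\Pi_{ij}$. If $\Pi_{ij}>0$, then \eqref{eq:kernel} gives $\Pi'\by=0$.

Suppose exactly one of $i,j$ is a loop. The support of $\pi$ is stable under adding $\rho$, so the loop is $i$, and $\Pi_{jl}>0$ for some $l$. If $\Pi'_{ab}>0$, then $\Pi_{ab}>0$, so $i\notin\{a,b,j,l\}$. The exchange property, applied to $\bar\alpha-\rho+e_a+e_b$ and $\bar\alpha+e_j+e_l$ at the index $i$, then gives $\Pi_{ij}>0$ or $\Pi_{il}>0$. This is impossible, so $\Pi'=0$ and the claim is proved.

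Now fix $a\in I$. Let $D$ consist of $a$ and the non-loops $l$ with $\Pi_{al}=0$. The rows indexed by $D$ are proportional, so every arc with exactly one end in $D$ satisfies \eqref{eq:prop}. Applying $\sum_{l\in D}y_l\,\partial/\partial y_l$ to $(\sum_l\by_l/y_l)G$ gives
$$\sigma(D)q(\sigma)=-\sum_{l\in D}\by_l\,\pi(\sigma+e_l)+\sum_\rho\lambda_\rho\,\rho(D)\,q(\sigma-\rho).$$
Take $\sigma=\bar\alpha+e_b$. As $D\cap I=\{a\}$, we get $\by_a\Pi_{ab}=0$ for all $b$. Thus $\by_a=0$.
\end{proof}

From here to the end of Section 3, all objects depend on $k$, which tends to infinity along a sequence. We pass to subsequences without comment. Thus data with finitely many possible values are constant, and every quantity under discussion has a limit in $[-\infty,\infty]$. The letters $c,C$ denote positive constants independent of $k$.

Consider a sequence of networks with fixed arcs and bounded rates. A \textbf{gauge} is a sequence $u\in\R^\cB$. It changes the rates to $\lambda^u_{ab}=\lambda_{ab}e^{u_b-u_a}$, and therefore changes $\Pi$ to
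\begin{equation}\label{eq:gauge}
\Pi^u_{ab}=e^{u\cdot\bar\alpha+u_a+u_b}\,\Pi_{ab}.
\end{equation}
It is \textbf{admissible} if $\lambda^u$ is bounded.

\begin{lemma}\label{lem:gauge}
Let $I\subset\cB$, and let $s_a>0$ be sequences with $s_as_b\Pi_{ab}=O(1)$ for all $a,b\in I$. Let $\cE$ be a non-empty set of pairs $ab$ from $I$, possibly with $a=b$, for which $s_as_b\Pi_{ab}\asymp1$. Then some admissible gauge has $\Pi^u_{ab}\asymp1$ for all $ab\in\cE$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$ bound the rates, and give the arc $\rho$ the cost $\log(\Lambda/\lambda_\rho)\ge0$. Let $\nu(\sigma)$ be the least cost of a real flow $(n_\rho)\ge0$ with $\sum n_\rho\rho=\sigma$. For fixed integral $\sigma$, we have $\pi(\sigma)=\sum\prod_\rho\lambda_\rho^{n_\rho}/n_\rho!$, summed over integral flows, and some optimal flow is integral and bounded. Hence $\pi(\sigma)\asymp e^{-\nu(\sigma)}$.

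Put $\sigma_{ab}=\bar\alpha+e_a+e_b$, and let $\sigma^*$ be the average of $\sigma_{ab}$ over $\cE$. By total unimodularity, a flow for $\sigma^*$ is a circulation plus a convex combination of integral flows for vectors $\sigma_{ab}$ with $a,b\in I$. We have $\nu(\sigma_{ab})\ge\log s_a+\log s_b-O(1)$, with equality up to $O(1)$ on $\cE$. So $\nu(\sigma^*)$ is at least the average of $\nu(\sigma_{ab})$ over $\cE$, minus $O(1)$.

By linear programming duality, there is a $u$ with $u\cdot\rho\le\log(\Lambda/\lambda_\rho)$ for all arcs and $u\cdot\sigma^*=\nu(\sigma^*)$. This gauge is admissible. The numbers $\nu(\sigma_{ab})-u\cdot\sigma_{ab}$, for $ab\in\cE$, are non-negative and have bounded average. So each is bounded, as required.
\end{proof}

\begin{corollary}\label{cor:strict}
Suppose $|I|\ge2$, and $(s_as_b\Pi_{ab})_{a,b\in I}$ converges to a matrix with positive off-diagonal entries. Then the limit is non-singular and has exactly one positive eigenvalue.
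\end{corollary}

\begin{proof}
This is clear if $|I|=2$ and a diagonal entry of the limit is zero. Otherwise, apply Lemma~\ref{lem:gauge} to the set $\cE$ of pairs with positive limit. For each $a\in I$, the set $\cE$ contains $aa$ or a triangle through $a$, so $e^{u\cdot\bar\alpha/2+u_a}\asymp s_a$. The limit is thus a diagonal rescaling of the matrix $\Pi_I$ of the network $\lim\lambda^u$, and Lemma~\ref{lem:network} applies.
\end{proof}

Now assume that $f$ satisfies (E).

\begin{lemma}\label{lem:support}
For large $k$, the support of $f^k$ is $kP\cap\Z^m$. In particular, it is M-convex.
\end{lemma}

\begin{proof}
Write $\gamma\in kP\cap\Z^m$ as $\sum_{j=0}^s\mu_jv_j$, where the $v_j$ are the vertices of $P$, $\mu_j\geq 0$, $\sum\mu_j=k$, and $\mu_0$ is largest. Then
$$\gamma=\sum_{j\ge1}\lfloor\mu_j\rfloor v_j+k'v_0+\delta,\qquad k'=k-\sum_{j\ge1}\lfloor\mu_j\rfloor\ge\frac{k}{s+1},$$
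where $\delta=\sum_{j\ge1}(\mu_j-\lfloor\mu_j\rfloor)(v_j-v_0)$ is a bounded lattice point of the tangent cone at $v_0$. By (K3), $\delta$ is a sum of boundedly many roots $\rho$ pointing along edges at $v_0$. For each of them, replace one copy of $v_0$ by $v_0+\rho$.
\end{proof}

Take any sequence $\alpha$ for which $M=M_\alpha(f^k)$ is non-zero. We now find the asymptotics of $M$.

Choose $\gamma=\alpha+e_i+e_j\in kP$, and fix a point $p$ in the relative interior of $P$. For $t\in\R_{>0}^m$, give each exponent of $f$ a probability proportional to its term in $f(t)$. The mean of this distribution takes every value in the relative interior of $P$. Choose $t$ so that $k$ times the mean is $(1-1/k)\gamma+p$.

Let $v$ be a vertex of $P$ that maximizes $t^v$. Put $F=f/x^v$, and replace $\alpha$ by $\alpha-kv$, so that $M_{ij}$ is the coefficient of $x^{\alpha+e_i+e_j}$ in $F^k$. The roots pointing along edges at $v$ form a directed graph on $\{1,\ldots,m\}$; we call them \textbf{arcs}. The Laurent polynomial $F$ has a positive constant term and a positive term $x^\rho$ for each arc $\rho$, and each of its exponents is a sum of arcs. Every arc satisfies
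\begin{equation}\label{eq:poly}
ck^{-m}\le t^\rho\le1.
\end{equation}
The upper bound holds by the choice of $v$. For the lower bound, suppose some arc leaves a set $S=\{i:t_i>h\}$. No arc enters $S$, so $\delta(S)\le0$ for all exponents $\delta$ of $F$, and $(p-v)(S)<0$. By the choice of $t$, the mean of $\delta(S)$ is at most $-c/k$. Hence some arc leaving $S$ has $t^\rho\ge c/k$. So between the two ends of an arc, consecutive values of the $t_i$ have ratio $O(k)$, which proves \eqref{eq:poly}.

The \textbf{blocks} are the connected components of the undirected graph formed by the arcs with $kt^\rho\to\infty$. Let $\cB$ be the set of blocks, and let $\bar\delta\in\Z^\cB$ be the vector of block sums of $\delta\in\Z^m$. Write $F=\sum F_\sigma$, where $F_\sigma$ collects the terms with $\bar\delta=\sigma$. Arcs between different blocks have $t^\rho=O(1/k)$. So $F_0(t)\asymp1$, and
$$\lambda_{ab}:=k\,F_{e_b-e_a}(t)/F_0(t)$$
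is a sequence of networks with fixed arcs and bounded rates.

Let $X$ be a random exponent of $F_0$, with probabilities proportional to the terms of $F_0(t)$. As $F(t)-F_0(t)=O(1/k)$, we have $k\,\E X=\alpha+O(1)$. Hence $\bar\alpha$ is bounded, and so constant. Let $\Pi$ be the matrix attached to $\lambda$ and $\bar\alpha$. By \eqref{eq:poly}, its non-zero entries lie between $k^{-C}$ and $C$.

In each block $a$, choose an index $i_a$ and a spanning tree $T_a$ of arcs of maximal total weight, the weight of $\rho$ being $t^\rho$. Put $T=\bigcup T_a$. For $\rho\in T$ we have $w_\rho:=\sqrt{kt^\rho}\to\infty$. Let $V_a\subset\R^m$ be the coordinate subspace of the block $a$, with the basis
$$\bv_a=e_{i_a},\qquad \bv_\rho=w_\rho\,\rho\quad(\rho\in T_a).$$
A vector of $V_a$ is \textbf{bounded} if its coordinates in this basis are bounded.

We replace $M_{ij}$ by $C_0\,t^{\alpha+e_i+e_j}M_{ij}F_0(t)^{-k}\prod_{\rho\in T}w_\rho$, for a constant $C_0>0$ chosen below. This is a positive diagonal rescaling, so it affects neither the signature nor the signs of the principal minors.

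\begin{lemma}\label{lem:llt}
There is a positive definite matrix $\Gamma$, indexed by $T$ and independent of $k$, such that for all blocks $a,b$ and all $\rho\in T_a$, $\rho'\in T_b$,
$$M(\bv_a,\bv_b)=(1+o(1))\Pi_{ab},\qquad M(\bv_\rho,\bv_b)=o(\Pi_{ab}),\qquad M(\bv_\rho,\bv_{\rho'})=(-\Gamma_{\rho\rho'}+o(1))\Pi_{ab}.$$
If $\Pi_{ab}=0$, then $M$ vanishes on $V_a\times V_b$.
\end{lemma}

\begin{proof}
The last claim holds because the block sums of any exponent of $F^k$ form a sum of arcs of the network.

For an admissible gauge $u$, multiply $t_i$ by $e^{u_a}$ for $i$ in the block $a$, and call the result $t^u$. This changes $\lambda$ to $\lambda^u$, and changes $M$ to a form $M^u$ by the rule \eqref{eq:gauge}. It does not change $F_0(t)$, $X$, or the weights of arcs inside blocks. Arcs between blocks still have weight $O(1/k)$.

On the torus $(\R/2\pi\Z)^m$ we use the coordinates $\varphi_a=\theta_{i_a}$ and $\zeta_\rho=w_\rho\,\rho\cdot\theta\in[-\pi w_\rho,\pi w_\rho]$ for $\rho\in T$. By Cauchy's formula,
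\begin{equation}\label{eq:cauchy}
M^u(\bx,\by)=\frac{C_0}{(2\pi)^m}\int\Phi\,L_\bx L_\by\,d\varphi\,d\zeta,\qquad
\Phi=\frac{F(t^ue^{\ii\theta})^k}{F_0(t)^k}e^{-\ii\alpha\cdot\theta},\quad L_\bx=\sum_j\bx_je^{-\ii\theta_j}.
\end{equation}
Pairing each term $x^\rho$, $\rho\in T$, with a share of the constant term gives
$$|F(t^ue^{\ii\theta})|\le F(t^u)-c\sum_{\rho\in T}t^\rho(1-\cos\rho\cdot\theta).$$
As $F(t^u)=F_0(t)+O(1/k)$, we obtain, for bounded $\bx$,
\begin{equation}\label{eq:dom}
|\Phi|\le Ce^{-c|\zeta|^2},\qquad |L_\bx|\le C(1+|\zeta|).
\end{equation}

Next we find the pointwise limit. For $\rho\in T_a$, let $S_\rho$ be the component of $T_a-\rho$ containing the head of $\rho$. Then $X=\sum_{\rho\in T}X(S_\rho)\rho$. By the maximality of $T_a$, every arc with exactly one end in $S_\rho$ has weight $O(t^\rho)$. So
\begin{equation}\label{eq:rare}
\PP(X(S_\rho)\ne0)=O(t^\rho).
\end{equation}
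Put $Y_\rho=X(S_\rho)/w_\rho$. Then $Y\to0$ uniformly, and $k\Cov(Y)$ is bounded, with limit $Q$, say. By Taylor expansion, $(\E e^{\ii\zeta\cdot(Y-\E Y)})^k\to e^{-Q(\zeta,\zeta)/2}$.

Fix $(\varphi,\zeta)$. Then $\theta_i\to\varphi_a$ for $i$ in the block $a$, and $\alpha\cdot\theta=\bar\alpha\cdot\varphi+k\,\zeta\cdot\E Y+o(1)$. If $\sigma$ is neither zero nor a root, then $F_\sigma(t^u)=O(k^{-2})$. Therefore
$$\frac{F(t^ue^{\ii\theta})}{F_0(t)}=\E e^{\ii\zeta\cdot Y}+\frac1k\Big(\sum_{a\ne b}\lambda^u_{ab}e^{\ii(\varphi_b-\varphi_a)}+o(1)\Big),$$
and so
$$\Phi=e^{-Q(\zeta,\zeta)/2}\,e^{-\ii\bar\alpha\cdot\varphi}\exp\Big(\sum_{a\ne b}\lambda^u_{ab}e^{\ii(\varphi_b-\varphi_a)}\Big)+o(1).$$
By \eqref{eq:dom}, $Q$ is positive definite. Also $L_{\bv_a}=e^{-\ii\varphi_a}$, and $L_{\bv_\rho}\to-\ii\zeta_\rho e^{-\ii\varphi_a}$ for $\rho\in T_a$. Put $\Gamma=Q^{-1}$, and choose $C_0$ to normalize the Gaussian integral. By dominated convergence, the three entries of $M^u$ in the lemma equal $\Pi^u_{ab}+o(1)$, $o(1)$ and $-\Gamma_{\rho\rho'}\Pi^u_{ab}+o(1)$.

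If $\Pi_{ab}>0$, then, as $\Pi_{aa}\Pi_{bb}\le\Pi_{ab}^2$, Lemma~\ref{lem:gauge} with $I=\{a,b\}$ provides an admissible gauge with $\Pi^u_{ab}\asymp1$. The ratios of the three entries to $\Pi_{ab}$ do not depend on the gauge, so the lemma follows.
\end{proof}

We can now prove Theorem~\ref{thm:roots}. The support was found in Lemma~\ref{lem:support}. Suppose that $M_{ij}^2<M_{ii}M_{jj}$ along a sequence, and let $a,b$ be the blocks of $i,j$. If $a=b$, then $M$ has at most one positive eigenvalue on $V_a$ by Lemma~\ref{lem:llt}, a contradiction. Let $a\ne b$. In our basis $e_i=\bv_a+o(1)$ and $e_j=\bv_b+o(1)$. So $M_{ii}M_{jj}/M_{ij}^2$ has the same limit as $\Pi_{aa}\Pi_{bb}/\Pi_{ab}^2$. This limit is less than $1$ by Corollary~\ref{cor:strict}, again a contradiction.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

We begin with a local form of (F).

\begin{lemma}\label{lem:F}
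Let $g$ be a homogeneous polynomial with non-negative coefficients and M-convex support.
\begin{enumerate}
\item[(a)] If $g$ satisfies \textup{(F)}, $M=M_\alpha(g)$ and $M_{jj'}=0$ with $j\ne j'$, then rows $j$ and $j'$ of $M$ are linearly dependent.
\item[(b)] Suppose that for every $M=M_\alpha(g)$ and all distinct $i,i',j,j'$ with $M_{jj'}=0$, we have $M_{ij}M_{i'j'}=M_{ij'}M_{i'j}$. Then $g$ satisfies \textup{(F)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu(S)$ be the lowest degree of $g$ in $x_S$.

(a) We may assume that both rows are non-zero. By (K2), some $S$ has $(\alpha+e_j+e_{j'})(S)<\mu(S)$. As both rows are non-zero, $j,j'\notin S$ and $\alpha(S)=\mu(S)-1$. So both rows vanish outside $S$. Their entries in a column $i\in S$ are coefficients of $g_S$, and the factorization of $g_S$ makes them proportional.

(b) The support of $g_S$ is a product $J\times J'$ of M-convex sets. Suppose it contains $\gamma$, $\gamma-e_i+e_{i'}$ and $\gamma-e_j+e_{j'}$, with $i,i'\in S$ and $j,j'\notin S$. For $\alpha=\gamma-e_i-e_j$ we have $M_{jj'}=0$. So the coefficients of $g_S$ on the square spanned by these points have rank one. As $J$ and $J'$ are connected under such steps, the whole positive array on $J\times J'$ has rank one.
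\end{proof}

Clearly (ii) implies (i). Suppose (i) holds. By (K2), the edges of $P$ are parallel to roots, and the support of $f^k$ is $kP\cap\Z^m$. If $\rho$ points along an edge at $v$, then $kv+\rho$ is a sum of $k$ exponents of $f$, all lying on that edge. So one of them is $v+\rho$, which gives (E). By \eqref{eq:4pt} and Lemma~\ref{lem:F}(b), $(f^k)_S=(f_S)^k$ factors. By unique factorization, so does $f_S$. This gives (F).

For the rest of the proof, assume (E) and (F). By Lemma~\ref{lem:support}, it is enough to show that for any sequence $M=M_\alpha(f^k)\ne0$, the matrix $M$ has at most one positive eigenvalue along a subsequence. We keep the notation of Section 2.

The \textbf{cores} are the connected components of the undirected graph formed by the arcs with $t^\rho\asymp1$. Each core lies in a block, and the arcs of $T$ inside a core span it. In any admissible gauge, the $t_i$ within one core are comparable, and arcs between different cores have weight tending to $0$. So these arcs form an acyclic directed graph on the set of cores. Let $\mathcal C$ be the set of sums of its arcs, and let $\hat\delta$ be the vector of core sums of $\delta$. Write $F=\sum_{\sigma\in\mathcal C}H_\sigma$, where $H_\sigma$ collects the terms with $\hat\delta=\sigma$.

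If $S$ is a closed union of cores, then $\delta(S)\ge0$ for all exponents of $F$, and (F) gives
\begin{equation}\label{eq:factor}
\sum_{\sigma(S)=0}H_\sigma=A(x_S)\,B(x_{S^c}),\qquad H_0=A_0(x_S)\,B_0(x_{S^c}).
\end{equation}
Here $A,B$ are Laurent polynomials, and $A_0,B_0$ are their parts with all core sums zero. Any two cores are separated by such an $S$. Hence $H_0$ is a product of Laurent polynomials, one for each core.

\begin{lemma}\label{lem:diag}
If $\rho$ and $\rho'$ lie in different blocks, then $\Gamma_{\rho\rho'}=0$.
\end{lemma}

\begin{proof}
It suffices to prove this for $Q=\Gamma^{-1}$, that is, to show
$$\Cov(X(S_\rho),X(S_{\rho'}))=o\big(\sqrt{t^\rho t^{\rho'}}\big).$$
Let $\delta$ be an exponent of $F_0$ with $\delta(S_\rho)\delta(S_{\rho'})\ne0$, and write it as a sum of arcs. Some summand has exactly one end in $S_\rho$, and some summand has exactly one end in $S_{\rho'}$. If one summand does both, then it joins two blocks, and since $\bar\delta=0$, so does another summand. In either case $t^\delta=O(t^\rho t^{\rho'})$. With \eqref{eq:rare}, the covariance is $O(t^\rho t^{\rho'})$. This is enough unless $t^\rho\asymp t^{\rho'}\asymp1$.

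In that case, note that the law of $X$ is within $o(1)$ of the law defined by $H_0(t)$. Under the latter, different cores are independent. So the covariance is $o(1)$.
\end{proof}

The next lemma is the main estimate. Lemma~\ref{lem:llt} alone would bound its left side only by $o(\Pi_{ab}\Pi_{a'b'})$.

\begin{lemma}\label{lem:decouple}
Let $a,a',b,b'$ be blocks, not necessarily distinct, with $0<\Pi_{aa'}\Pi_{bb'}=o(\Pi_{ab}\Pi_{a'b'})$. For bounded $\bx\in V_a$, $\bx'\in V_{a'}$, $\by\in V_b$ and $\by'\in V_{b'}$, we have
$$M(\bx,\by)M(\bx',\by')-M(\bx,\by')M(\bx',\by)=o\big(\sqrt{\Pi_{aa'}\Pi_{bb'}\Pi_{ab}\Pi_{a'b'}}\big).$$
\end{lemma}

\begin{proof}
A gauge multiplies both sides by the same factor, so we may choose it freely.

\emph{Step 1: choice of gauge.} By \eqref{eq:4pt}, $\Pi_{ab'}\Pi_{a'b}\sim\Pi_{ab}\Pi_{a'b'}$. In particular, $\{a,a'\}$ and $\{b,b'\}$ are disjoint. Call the entries between these two sets \emph{cross entries}. We can choose $s_a,s_{a'},s_b,s_{b'}$ so that the rescaled cross entries are $\asymp1$ and $s_as_{a'}\Pi_{aa'}=1$. Then $s_bs_{b'}\Pi_{bb'}\to0$. The rescaled diagonal entries are bounded, since \eqref{eq:4pt} gives $\Pi_{aa}\Pi_{a'b}\le4\Pi_{aa'}\Pi_{ab}$, and similarly for the others.

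By Lemma~\ref{lem:gauge}, there is an admissible gauge $u^+$ in which the cross entries and $\Pi_{aa'}$ are $\asymp1$. By symmetry there is another, $u^-$, in which the cross entries and $\Pi_{bb'}$ are $\asymp1$. Put $u=(u^++u^-)/2$ and $r=(u^+-u^-)/2$. The cross entries of $\Pi^u$ are $\asymp1$, and
$$\lambda^u_{dd'}=O(e^{-|r_d-r_{d'}|})\qquad\text{for all blocks }d\ne d'.$$
Comparing the three gauges by \eqref{eq:gauge} shows that $r\cdot\bar\alpha+r_d+r_{d'}=O(1)$ for each cross entry $dd'$. It follows that
$$r_a-r_{a'}=O(1),\qquad r_b-r_{b'}=O(1),\qquad \Pi^u_{aa'}\asymp\Pi^u_{bb'}\asymp\eta:=e^{r_b-r_a}.$$
Thus $\eta^2\asymp\Pi_{aa'}\Pi_{bb'}/(\Pi_{ab}\Pi_{a'b'})$, so $\eta\to0$ and $\eta\ge k^{-C}$. We now write $t,M$ for $t^u,M^u$. We must show that the left side in the lemma is $o(\eta)$.

Truncate the values of $r$ to the interval $[r_b,r_a]$, and group the blocks whose values differ by $O(1)$. This partitions $\{1,\ldots,m\}$ into \emph{levels} $K_0,\ldots,K_N$, with $b,b'$ in $K_0$ and $a,a'$ in $K_N$. The gaps between levels give numbers $\eta_1,\ldots,\eta_N\to0$ with $\eta_1\cdots\eta_N\asymp\eta$ and
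\begin{equation}\label{eq:levels}
t^\rho=O(k^{-1}\eta_{p+1}\cdots\eta_q)\qquad\text{for every arc $\rho$ between $K_p$ and $K_q$, $p<q$.}
\end{equation}
By \emph{cut $l$} we mean the partition into $K_0\cup\cdots\cup K_{l-1}$ and $K_l\cup\cdots\cup K_N$.

\emph{Step 2: cluster expansion.} Let $\Omega$ be the part of the torus where $|\rho\cdot\theta|\le c_0$ modulo $2\pi$ for all arcs $\rho\in T$ inside cores, with $c_0$ a small constant. By \eqref{eq:dom}, restricting \eqref{eq:cauchy} to $\Omega$ causes an error $O(e^{-ck})=o(\eta)$. On $\Omega$ we have $|H_0(te^{\ii\theta})|\ge c$. Expand
$$\log\frac F{H_0}=\sum_{\sigma\in\mathcal C\setminus\{0\}}\psi_\sigma,\qquad
\psi_\sigma=\sum_{s\ge1}\frac{(-1)^{s-1}}s\sum_{\substack{\sigma_1+\cdots+\sigma_s=\sigma\\ \sigma_j\ne0}}\ \prod_{j=1}^s\frac{H_{\sigma_j}}{H_0}.$$
Let $\tau$ list one value of $t_i$ from each core, and let $|\sigma|$ be the $\ell^1$ norm. As the graph of cores is acyclic, any expression of $\sigma$ as a sum of its arcs has between $c|\sigma|$ and $C|\sigma|$ terms. So on $\Omega$,
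\begin{equation}\label{eq:psi}
|\psi_\sigma(te^{\ii\theta})|\le C^{|\sigma|}\tau^\sigma,
\end{equation}
and the expansion converges for large $k$.

For $\psi_\sigma\ne0$, let $D_\sigma$ be the set of $i$ such that the rational function $\psi_\sigma$ depends on $x_i$. By homogeneity, $D_\sigma$ meets every core at which $\sigma$ is non-zero. Let $S$ be a closed union of cores with $\sigma(S)=0$. Then every $\sigma_j$ above has $\sigma_j(S)=0$. By \eqref{eq:factor}, $\psi_\sigma$ is the part of degree $\sigma$ in $\log(A/A_0)+\log(B/B_0)$. Only one of the two summands contributes, so $D_\sigma\subset S$ or $D_\sigma\subset S^c$. Every other closed union of cores has $\sigma(S)\ge1$. By (K3) we conclude that
\begin{equation}\label{eq:shift}
\sigma\pm(\hat e_i-\hat e_j)\in\mathcal C\qquad\text{for all }i,j\in D_\sigma.
\end{equation}

\emph{Step 3: the terms that join different levels.} Call $\sigma$ \emph{crossing} if $\psi_\sigma\neq0$ and $D_\sigma$ meets more than one level. Let $K_p$ and $K_q$ be the first and last levels it meets, and put
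$$J_\sigma=\{p+1,\ldots,q\},\qquad\eta_\sigma=\prod_{l\in J_\sigma}\eta_l.$$
Call a crossing $\sigma$ \emph{short} if $\sigma=\hat\rho$ for an arc $\rho$ between $K_p$ and $K_q$, and \emph{long} otherwise. There are boundedly many short $\sigma$. By \eqref{eq:levels} and \eqref{eq:psi}, they satisfy $k|\psi_\sigma|=O(\eta_\sigma)$ on $\Omega$.

Let $\sigma$ be long. Apply \eqref{eq:shift} with $i\in K_p$ and $j\in K_q$, and write both vectors as sums of arcs between cores. This expresses $2\sigma$ as a sum of $n\ge c|\sigma|$ arcs. For $l\in J_\sigma$, the net flows of the two vectors across cut $l$ differ by $2$. So at least two of the $n$ arcs cross that cut. By \eqref{eq:levels},
$$\tau^{2\sigma}\le Ck^{-2}\eta_\sigma^2\,\varepsilon^{n-2},$$
where $\varepsilon\to0$ is an upper bound for $C/k$ and for $\tau^{\hat\rho}$ over all arcs between cores.

If $n=2$, then $2\sigma$ is a sum of two roots, and by parity both equal $\sigma$. This root crosses all cuts in $J_\sigma$, and its ends lie in cores that meet $D_\sigma$. So $\sigma$ would be short. Hence $n\ge\max(3,c|\sigma|)$, and \eqref{eq:psi} gives a positive sequence $\kappa\to0$ with
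$$\sum_{\sigma\text{ long}}k|\psi_\sigma|/\eta_\sigma\le\kappa\qquad\text{on }\Omega.$$

\emph{Step 4: interpolation.} For $z=(z_0,\ldots,z_N)\in\mathbb C^{N+1}$, put $z_\sigma=\prod_{l\in J_\sigma}z_l$ for short $\sigma$, and $z_\sigma=z_0\prod_{l\in J_\sigma}z_l$ for long $\sigma$. Define
$$\Phi_z=\Phi\cdot\exp\Big(k\sum_{\sigma\text{ crossing}}(z_\sigma-1)\psi_\sigma\Big).$$
Let $\Delta(z)$ be the left side in the lemma, with each entry computed from \eqref{eq:cauchy} by integrating over $\Omega$ with $\Phi_z$ in place of $\Phi$. By Step 3 and \eqref{eq:dom}, $\Delta$ is holomorphic and $O(1)$ on the polydisc $|z_0|\le1/\kappa$, $|z_l|\le1/\eta_l$. It has two further properties.

First, $\Delta=0$ when $z_l=0$ for some $l\ge1$. Indeed, $\Omega$ and $\Phi_z$ then factor across cut $l$. The functions $L_\bx,L_{\bx'}$ depend on one side of the cut, and $L_\by,L_{\by'}$ on the other. So the $2\times2$ matrix has rank at most one.

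Second, $\Delta$ is even in $z_1$ when $z_0=0$. To see this, add $\pi$ to $\theta_i$ for all $i\in K_0$. This preserves $\Omega$, $H_0$ and the non-crossing terms. It changes the sign of a short term exactly when $1\in J_\sigma$. So replacing $z_1$ by $-z_1$ multiplies all four entries by the same sign.

Thus every monomial in the Taylor series of $\Delta$ is divisible by $z_1\cdots z_N$, and also by $z_0$ or by $z_1^2$. Cauchy's estimates give
$$\Delta(1,\ldots,1)=O\big((\kappa+\eta_1)\,\eta_1\cdots\eta_N\big)=o(\eta),$$
as desired.
\end{proof}

We now determine the signature of $M$. First we remove its exact degeneracies. Let $\cA$ be a maximal set of blocks with non-zero rows in $\Pi$ such that $\Pi_{ab}>0$ for all distinct $a,b\in\cA$. If $\Pi_{aa}=0$, replace $V_a$ by $\R\bv_a$ and discard $T_a$. By Lemma~\ref{lem:llt}, $M_{ij}$ vanishes exactly when the corresponding entry of $\Pi$ does. Lemma~\ref{lem:F}(a), applied to $f^k$, then shows that every $e_i$ is congruent modulo $\ker M$ to a vector of $V=\bigoplus_{a\in\cA}V_a$. So it is enough to find a hyperplane of $V$ on which $M$ is negative semidefinite.

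Fix a block $*\in\cA$, and let $\cA'=\{a\in\cA:\Pi_{*a}>0\}$. Multiply the basis of each $V_a$ by a positive scalar, and rescale $\Pi$ accordingly, so that $\Pi_{*a}=1$ for all $a\in\cA'$. This preserves \eqref{eq:4pt}, Corollary~\ref{cor:strict}, and Lemmas~\ref{lem:llt} and~\ref{lem:decouple}. By \eqref{eq:4pt},
\begin{equation}\label{eq:triangle}
\sqrt{\Pi_{ab}}\le\sqrt{\Pi_{ad}}+\sqrt{\Pi_{bd}}\qquad(a,b,d\in\cA').
\end{equation}
For $a\in\cA'$ and $\rho\in T_a$, Lemma~\ref{lem:llt} gives vectors $\bp_a=(1+o(1))\bv_a$ and $\bp_\rho=\bv_\rho+o(1)\bv_a$ with
$$M(\bv_*,\bp_a)=1,\qquad M(\bv_*,\bp_\rho)=0.$$

Order $\cA'$ arbitrarily. Let $\mathcal X$ consist of the following vectors $\bx$, each attached to a pair of blocks $(a,a')$.
\begin{itemize}
\item For each $a\in\cA'$ except the first, take $\bx=\bp_a-\bp_{a'}$, where $a'$ is an earlier block that minimizes $\Pi_{aa'}$.
\item For each $a\in\cA'$ and $\rho\in T_a$, take $\bx=\bp_\rho$, with $a'=a$.
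\end{itemize}
Put $\ell(\bx)=\Pi_{aa'}>0$. The hyperplane $M(\bv_*,\cdot)=0$ of $V$ is spanned by $\mathcal X$, together with $\bv_*$ if $\Pi_{**}=0$. In the latter case $\bv_*$ is orthogonal to the whole hyperplane. So Theorem~\ref{thm:main} follows from the next lemma.

\begin{lemma}\label{lem:gram}
The matrix $\big(M(\bx,\by)/\sqrt{\ell(\bx)\ell(\by)}\big)_{\bx,\by\in\mathcal X}$ converges to a negative definite matrix.
\end{lemma}

\begin{proof}
Let $\bx\in\mathcal X$ be attached to $(a,a')$, and let $\mathbf z\in V_b$ be bounded, with $b\in\cA'$. We claim that
\begin{equation}\label{eq:one}
M(\bx,\mathbf z)=\begin{cases}O(\ell(\bx))&\text{if }\Pi_{ab}=O(\ell(\bx)),\\ o\big(\sqrt{\ell(\bx)\Pi_{ab}}\big)&\text{if }\ell(\bx)=o(\Pi_{ab}).\end{cases}
\end{equation}
The first case follows from Lemma~\ref{lem:llt} and \eqref{eq:triangle}. In the second case, apply Lemma~\ref{lem:decouple} with $b'=*$. Take $(\bp_a,\bp_{a'})$ or $(\bp_\rho,\bp_a)$ as the first pair of vectors, and $(\mathbf z,\bv_*)$ as the second. The determinant is exactly $M(\bx,\mathbf z)$.

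Now let $\by\in\mathcal X$ be attached to $(b,b')$. Call $\bx$ and $\by$ \emph{neighbors} if $\ell(\bx)\asymp\ell(\by)$ and $\Pi_{ab}=O(\ell(\bx))$. By \eqref{eq:triangle}, this is an equivalence relation. We first show that non-neighbors satisfy
\begin{equation}\label{eq:orth}
M(\bx,\by)=o\big(\sqrt{\ell(\bx)\ell(\by)}\big).
\end{equation}
By symmetry, assume $\ell(\bx)=O(\ell(\by))$.

If $\Pi_{ab}=O(\ell(\by))$, then $\ell(\bx)=o(\ell(\by))$ and $\Pi_{ab'}=O(\ell(\by))$. Applying \eqref{eq:one} to the one or two summands of $\by$ gives \eqref{eq:orth}.

Otherwise, $\ell(\bx)$ and $\ell(\by)$ are both $o(\Pi_{ab})$, and $\Pi_{a'b'}\sim\Pi_{ab}$. The determinant in Lemma~\ref{lem:decouple} is alternating in each pair of vectors, so that lemma gives
$$M(\bx,\by)M(\bp_a,\bp_b)-M(\bx,\bp_b)M(\bp_a,\by)=o\big(\Pi_{ab}\sqrt{\ell(\bx)\ell(\by)}\big).$$
The second product obeys the same bound by \eqref{eq:one}. As $M(\bp_a,\bp_b)\sim\Pi_{ab}$, we again get \eqref{eq:orth}.

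It remains to treat one class of neighbors. Let $\ell$ be the value of $\ell(\bx)$ for one of its members. On the set of blocks attached to the class, $\Pi/\ell$ converges to a matrix $\bar\Pi$. By Lemmas~\ref{lem:llt} and~\ref{lem:diag}, the Gram matrix of the class, divided by $\ell$, converges to a direct sum. The vectors $\bp_\rho$, $\rho\in T_a$, contribute $-\bar\Pi_{aa}\Gamma_{T_a}$ with $\bar\Pi_{aa}>0$, which is negative definite. The differences $\bp_a-\bp_{a'}$, if there are any, contribute the Gram matrix of the vectors $e_a-e_{a'}$ under $\bar\Pi$.

Identify blocks $a\ne b$ when $\bar\Pi_{ab}=0$. By \eqref{eq:triangle}, this is an equivalence relation, and identified blocks have equal rows in $\bar\Pi$. If $\bp_a-\bp_{a'}$ is in the class, then by the choice of $a'$, the block $a$ is not identified with any earlier block. So the vectors $e_a-e_{a'}$ stay linearly independent after the identification. Let $I$ be a set of representatives; then $|I|\ge2$. We must show that $\bar\Pi_I$ is negative definite on the vectors with coordinate sum zero.

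If $*\in I$, then row $*$ of $\bar\Pi_I$ is constant and positive. The vectors in question are orthogonal to $e_*$, and Corollary~\ref{cor:strict} gives the claim.

If $*\notin I$, apply Corollary~\ref{cor:strict} to $I\cup\{*\}$, with $s_a=\ell^{-1/2}$ on $I$ and $s_*=\ell^{1/2}$. The entry $\ell\,\Pi_{**}$ is bounded, because $\Pi_{ab}\Pi_{**}\le4$ by \eqref{eq:4pt}. The limit is a non-singular form with one positive eigenvalue, in which $e_*$ has non-negative square. Every non-zero vector in question is orthogonal to $e_*$ and is not a multiple of it. So it has negative square.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In all three parts the support of the polynomial is M-convex, so (E) holds. In (a), for a proper subset $S$ the polynomial $f_S$ does not involve $x_S$, so (F) holds. In (b), the stated relations are equivalent to (F) by Lemma~\ref{lem:F}. In (c), the character of $W$ has the same support as the Schur polynomial of the dominating highest weight, which is M-convex \cite{HMMS}, and we apply Theorem~\ref{thm:roots}.
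\end{proof}

\section{Proof of Theorem \ref{thm:series} and Corollary \ref{cor:series}}

Put $r=e^s$, and let $X$ be the random variable with $\PP(X=n)=a_nr^n/f(r)$. Its mean is $\mu=\frac{d}{ds}\log f(e^s)$, its variance is $V=V(r)$, and its characteristic function is $\phi(\theta)=f(re^{\ii\theta})/f(r)$. We will twice use the elementary fact that the two bounds
\begin{equation}\label{eq:two}
|\phi(\theta)|\le1-c\min(1,V\theta^2),\qquad|\phi(\theta)|\le C(V\theta^2)^{-c}
\end{equation}
together imply \eqref{eq:crit}, with a smaller $c$.

Clearly (ii) implies (i). Suppose (i) holds. Condition (iii) for $f^k$ implies (iii) for $f$, so we may assume that $f$ itself is log-concave. If $R<\infty$, then $a_{n+1}/a_n$ decreases to $1/R$, so $a_nR^n\ge a_0$ and $f(r)\to\infty$. For $R=\infty$ this is clear.

Let $p_j=\PP(X-X'=j)$, where $X'$ is an independent copy of $X$. This sequence is symmetric and log-concave, with variance $2V$ and characteristic function $|\phi|^2$. Let $h\ge1$ be the least integer with $p_h\le p_0/2$. Then $p_j\le p_02^{-j/h}$ for $j\ge h$, so $p_0\asymp1/h$ and $V=O(h^2)$. Summation by parts gives
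$$|\phi(\theta)|^2\le p_0/|\sin(\theta/2)|\le C(V\theta^2)^{-1/2}.$$
If $h\ge2$, then $1-|\phi|^2\ge p_0\sum_{j=1}^{h-1}(1-\cos j\theta)\ge c\min(1,h^2\theta^2)$. If $h=1$, then $V=O(p_1)$ and $1-|\phi|^2\ge2p_1(1-\cos\theta)$. So \eqref{eq:two} holds with absolute constants, which proves (iii).

Now assume (iii). The point of the next lemma is that \eqref{eq:crit}, because it holds for every $r$, also controls the tails of $X$. Put $\ell=\max(1,\sqrt V)$.

\begin{lemma}\label{lem:tails}
\begin{enumerate}
\item[(a)] We have $\E|X-\mu|^3=O(\ell^3)$, uniformly in $r$.
\item[(b)] Take a sequence of radii with $V\to0$. Let $j_0$ be the most likely value of $X$, and put $Y=X-j_0$. Along a subsequence, the law of $Y$ conditioned on $Y\ne0$ converges, with all its moments, to a law on $\{-1,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $s$ and the corresponding $\ell$. Let $A$ be a large constant, and let $\delta$ be small in terms of $A$. Suppose that the variance reaches $A^2\ell^2$ within distance $\delta/\ell$ of $s$, and let $s'$ be the nearest point where it does. We have $|\partial\phi/\partial s|=|\E(X-\mu)e^{\ii\theta X}|\le\sqrt V$. So $\phi(\theta)$ changes by at most $A\delta$ between $s$ and $s'$. For $\theta=1/(A\ell)$, its modulus is at least $1-A^{-2}/2$ at $s$, and at most $2^{-c}$ at $s'$ by \eqref{eq:crit}. This is a contradiction.

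Hence the second derivative of $\log f(e^s)$ is below $A^2\ell^2$ within distance $\delta/\ell$ of $s$. As $f(r)\to\infty$ when $r\to R$, this interval does not reach $\log R$. By Taylor's formula, $\E e^{\pm\delta(X-\mu)/\ell}\le e^{A^2\delta^2/2}$, which proves (a).

(b) Keep $j_0$ fixed, and let $g(h)$ be the ratio $\PP(Y\ne0)/\PP(Y=0)$ at the parameter $s+h$. Then $g(0)\to0$. Suppose $g(h)$ is below a small constant. At $s+h$ we then have
$$1-2g\le|\phi(1)|\le(1+V)^{-c},\qquad \PP(Y=0)\,\E Y^2\le V.$$
These give $V\asymp\E Y^2\asymp g$, and therefore $|g'|=|\E Y|/\PP(Y=0)\le Cg$. So for each fixed $h$, we eventually have $s+h<\log R$ and $g(h)\le g(0)e^{C|h|}$.

Now $g(h)/g(0)$ is the moment generating function of the conditional law. So along a subsequence this law converges, with all exponential moments, to a law $(q_j)_{j\ne0}$ with $\sum q_je^{hj}\le e^{C|h|}$. In particular, $q$ has finite support.

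Apply \eqref{eq:crit} at $s+h$, use $1-|\phi(\theta)|\le\E(1-\cos\theta Y)$, and pass to the limit. This gives
$$\sum_jq_je^{hj}(1-\cos j\theta)\ge c'\theta^2\sum_jq_je^{hj}\qquad(h\in\R,\ |\theta|\le\pi),$$
with $c'>0$ independent of $h$. If the largest point $J$ of the support were at least $2$, then $\theta=2\pi/J$ and $h\to\infty$ would contradict this. Similarly, the smallest point is at least $-1$.
\end{proof}

Part (b) shows that $V\sim\PP(Y\ne0)$ and $\E|X-\mu|^3=O(V)$ when $V\to0$. With (a), we get $\E|X-\mu|^3=O(V\ell)$ for all $r$.

Let $a_{n,k}$ be the coefficient of $z^n$ in $f^k$. We show that for large $k$,
$$a_{n,k}^2>a_{n-1,k}\,a_{n+1,k}\qquad(1\le n<k\deg f),$$
where $\deg f$ may be infinite. This implies (ii). Suppose it fails along a sequence with $k\to\infty$. Since $f(r)\to\infty$, the mean $\mu$ takes every value in $(0,\deg f)$. Choose $r$ with $k\mu=n$, and let $p(j)=a_{j,k}r^j/f(r)^k$ be the law of the sum of $k$ independent copies of $X$. We may assume that $w=\sqrt{kV}$ has a limit in $[0,\infty]$.

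First let $w\to\infty$. Put $\chi(\theta)=\phi(\theta)e^{-\ii\mu\theta}$. As $k\,\E|X-\mu|^3/w^3=O(\ell/w)\to0$, we have $\chi(\zeta/w)^k\to e^{-\zeta^2/2}$. By \eqref{eq:crit},
$$|\chi(\zeta/w)|^k\le(1+\zeta^2/k)^{-ck}\le(1+c\zeta^2/2)^{-2}\qquad(|\zeta|\le\pi w).$$
By dominated convergence,
$$w^3\big(2p(n)-p(n-1)-p(n+1)\big)=\frac1{2\pi}\int_{-\pi w}^{\pi w}2w^2\Big(1-\cos\frac\zeta w\Big)\chi\Big(\frac\zeta w\Big)^kd\zeta\longrightarrow\frac1{\sqrt{2\pi}}.$$
So $p(n)^2>p(n-1)p(n+1)$ for large $k$, a contradiction.

Now let $w$ be bounded, so that $V\to0$. By Lemma~\ref{lem:tails}(b), $p(kj_0+\cdot)$ converges along a subsequence to the law $p_\infty$ of the difference of two independent Poisson variables, with means $\lambda_\pm=\lim k\,\PP(Y=\pm1)$. The integers $n-kj_0=k\,\E Y$ converge to $j=\lambda_+-\lambda_-$, and $p_\infty(j)>0$. Lemma~\ref{lem:network}, for a network on two points, gives $p_\infty(j)^2>p_\infty(j-1)p_\infty(j+1)$. This is again a contradiction, and Theorem~\ref{thm:series} is proved.

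\begin{proof}[Proof of Corollary~\ref{cor:series}]
By partial summation, $R=1$, $f(r)\asymp(1-r)^{-1}$ and $\E X^2=O(r(1-r)^{-2})$. As $a_n\ge1$, the law of $X$ is at least a constant times the geometric law with ratio $r$. Hence $V\asymp r(1-r)^{-2}$, and the first bound in \eqref{eq:two} always holds; compare \cite[Lemma 2.3]{Zhang}. The inequality in the corollary gives the second bound in \eqref{eq:two}, and hence \eqref{eq:crit}. Conversely, \eqref{eq:crit} gives that inequality for $r\ge1/2$, and it is trivial for $r\le1/2$.
\end{proof}

\end{document}
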